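\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\title{On lengths of log Fano pairs on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the ascending chain condition for lengths of log Fano pairs on toric varieties of Picard number one whose class group has bounded rank. This extends the $\Q$-factorial case due to Fujino and Ishitsuka. The main step holds for any Picard number: a lower bound for the length gives an ample Cartier divisor close to a bounded multiple of the anti-log canonical divisor.
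\end{abstract}

\section{Introduction}

Varieties are defined over an algebraically closed field of characteristic zero. Notation is fixed in section 2. A \emph{log Fano pair} is a projective lc pair $(X,B)$, with $B\ge 0$ an $\R$-divisor, such that $-(K_X+B)$ is ample. Its \emph{length} is
$$
l(X,B)=\inf\{-(K_X+B)\cdot \Gamma \mid \Gamma\subset X \mbox{ is a curve}\}.
$$
The next conjecture is attributed to Shokurov in \cite{FI}.

\begin{conj}[ACC for lengths]\label{conj}
The lengths $l(X,0)$ of the $\Q$-factorial lc Fano varieties of dimension $n$ and Picard number one satisfy the ascending chain condition.
\end{conj}

For varieties that are $\ep$-lc with $\ep>0$ fixed, this follows from boundedness \cite{Birkar}, proved in the toric case in \cite{BB}. The difficulty lies in unbounded sets of varieties, where the Cartier index of $K_X$ is not under control. Fujino and Ishitsuka \cite{FI} proved the conjecture for toric varieties. Under its hypotheses the fan has exactly $n+1$ rays, and their proof uses the single relation among these rays.

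We do not prove Conjecture \ref{conj} for non-toric varieties. We prove that in the toric case its conclusion holds well beyond $\Q$-factorial varieties, and for arbitrary boundaries with DCC coefficients. For a projective toric variety $X$ put
$$
\sigma(X)=\rank \Cl(X)-\rank\Pic(X),
$$
so that $\sigma(X)=0$ exactly when $X$ is $\Q$-factorial. The boundary $B$ is never assumed to be torus invariant.

\begin{thm}\label{t-acc}
Fix integers $n\ge 1$ and $\sigma\ge 0$ and a DCC set $I\subset[0,1]$. Consider the log Fano pairs $(X,B)$ such that
\begin{enumerate}
\item $X$ is toric of dimension $n$ and Picard number one,
\item $\sigma(X)\le \sigma$, and
\item the coefficients of $B$ belong to $I$.
\end{enumerate}
Then the numbers $l(X,B)$ satisfy the ACC.
\end{thm}

The theorem follows from the ACC for Fano indices \cite{HMX} and the following result, in which the Picard number and the coefficients are arbitrary.

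\begin{thm}\label{t-cartier}
Given $n\ge1$ and $\ep,\delta\in(0,1)$ there is a number $c>1$ with the following property. Let $(X,B)$ be a log Fano pair with $X$ toric of dimension $n$ and $l(X,B)\ge\ep$, and put $L=-(K_X+B)$. Then there are a positive integer $m\le c^{1+\sigma(X)}$ and an ample Cartier divisor $H$ such that
$$
(1-\delta)\,mL\cdot\Gamma\le H\cdot \Gamma\le(1+\delta)\,mL\cdot\Gamma
$$
for every curve $\Gamma\subset X$. In particular, if $X$ is $\Q$-factorial, then $m$ is bounded in terms of $n,\ep,\delta$ alone.
\end{thm}

Ample Cartier divisors on projective toric varieties are base point free. So Theorem \ref{t-cartier} is an effective freeness statement in which a lower bound for the length replaces the bound for the Cartier index needed to apply \cite{Kollar}. Neither the Cartier index nor the volume of $L$ is bounded here (Remark \ref{r-examples}).

The \emph{Fano index} $r(X,B)$ is the largest real number $r$ such that $-(K_X+B)\sim_\R rH$ for a Cartier divisor $H$. Clearly $r(X,B)\le l(X,B)$. In the other direction we get:

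\begin{cor}\label{c-index}
Given $n\ge 1$ and $\ep>0$ there is $c>1$ with the following property. If $(X,B)$ is a log Fano pair with $X$ toric of dimension $n$ and Picard number one, and if $l(X,B)\ge\ep$, then $r(X,B)\ge c^{-1-\sigma(X)}$.
\end{cor}

Both results rest on Proposition \ref{p-path}. It says that every vertex of the moment polytope is joined to one distinguished vertex by a path with boundedly many edges, along which nonnegative affine functions cannot grow much. The number of facets plays no role. This also gives:

\begin{cor}\label{c-chain}
Given $n\ge 1$ and $\ep>0$ there is $c$ with the following property. If $(X,B)$ is a log Fano pair with $X$ toric of dimension $n$ and $l(X,B)\ge\ep$, then any two torus fixed points are joined by a chain of at most $c$ invariant curves, each of degree at most $c$ with respect to $-(K_X+B)$.
\end{cor}

\section{Basics}

Let $M\simeq\Z^d$ be a lattice with dual $N$. The polytopes $P\subset M_\R$ that we consider have rational normal fans, but their vertices may be irrational.

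An affine function is \emph{integral} if its linear part is in $N$; its constant term is any real number. If $\dim P=d$, each facet of $P$ is cut out by a unique integral affine function which is nonnegative on $P$ and has primitive linear part. We call these the \emph{facet functions} of $P$. If $p,q$ are the ends of an edge, then $p-q=\ell u$ with $u\in M$ primitive and $\ell>0$, and $\ell$ is the \emph{length} of the edge. A face of $P$ is regarded as a full-dimensional polytope for the lattice of vectors of $M$ parallel to it.

\begin{defn}
Let $0<\ep\le 1\le \kappa$. An \emph{$(\ep,\kappa)$-polytope} $(P,o)$ consists of a full-dimensional polytope $P$ and a point $o\in P$ such that
\begin{enumerate}
\item each edge of $P$ has length at least $\ep$, and
\item $f(o)\le\kappa$ for each facet function $f$ of $P$.
\end{enumerate}
The point $o$ may lie on the boundary of $P$.
\end{defn}

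By (1), the values of an integral affine function at the two ends of an edge are either equal or differ by at least $\ep$. We use this repeatedly.

\begin{rem}[Toric divisors]\label{r-toric}
We recall some standard facts from \cite[Chapters 4 and 6]{CLS}. Let $X$ be a projective toric variety of dimension $n$. Let $v_j\in N$, $j\in J$, be the primitive generators of the rays of its fan, and let $D_j$ be the corresponding prime divisors. Then $\rank \Cl(X)=|J|-n$. For $t\in\R^J$ put $D_t=\sum t_jD_j$.

If $D_e$ is ample, then the functions $f_j=\langle\,\cdot\,,v_j\rangle+e_j$ are the facet functions of a polytope $P$ whose normal fan is the fan of $X$. For a vertex $p$ of $P$ put $J(p)=\{j\mid f_j(p)=0\}$.

The divisor $D_t$ is $\R$-Cartier if and only if for each vertex $p$ there is $m_p(t)\in M_\R$, necessarily unique, with
$$
\langle m_p(t),v_j\rangle+t_j=0\quad\mbox{for all } j\in J(p).
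$$
It is Cartier if and only if moreover all the $m_p(t)$ lie in $M$. Note that $m_p(e)=p$.

An edge with ends $p,q$ corresponds to an invariant curve $\Gamma$. If $u$ is the primitive vector pointing from $q$ to $p$, then
\begin{equation}\label{e-degree}
m_p(t)-m_q(t)=(D_t\cdot\Gamma)\,u .
\end{equation}
In particular the length of the edge is $D_e\cdot\Gamma$. Every curve on $X$ is numerically equivalent to a nonnegative combination of invariant curves.
\end{rem}

\begin{lem}\label{l-origin}
Let $(X,B)$ be a log Fano pair with $X$ toric and $l(X,B)\ge\ep$, where $0<\ep\le1$. Then there is an invariant divisor $D_e\sim_\R-(K_X+B)$ whose polytope $P$ contains a point $o$ such that $(P,o)$ is an $(\ep,1)$-polytope.
\end{lem}

\begin{proof}
Write $B=\sum b_i\operatorname{div}(g_i)+\sum c_jD_j$, where $b_i>0$ and the $g_i$ are Laurent polynomials. Put $e_j=1-c_j$. Since $K_X\sim-\sum D_j$, we have $D_e\sim_\R-(K_X+B)$. So the edges of $P$ have length at least $\ep$.

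Let $Q=\sum b_iQ_i$, where $Q_i$ is the Newton polytope of $g_i$; if $B$ is invariant then $Q=\{0\}$. The log discrepancy of $(X,B)$ at the toric divisor over $X$ given by a primitive vector $v\in N$ is
$$
-\min_{P}\langle\,\cdot\,,v\rangle-\min_Q\langle\,\cdot\,,v\rangle .
$$
It is nonnegative for every such $v$, hence $0\in P+Q$. Choose $o\in P$ with $-o\in Q$. Then
$$
f_j(o)\le -\min_Q\langle\,\cdot\,,v_j\rangle+1-c_j\le 1,
$$
because $\min_Q\langle\,\cdot\,,v_j\rangle+c_j$ is the coefficient of $D_j$ in $B$.
\end{proof}

We need two results from the literature. The first follows from \cite[Theorems 1 and 2]{LZ}, which build on \cite{Hensley}.

\begin{thm}[Lagarias--Ziegler]\label{t-LZ}
Fix positive integers $d,k$. Up to $\mathrm{GL}_d(\Z)$ there are only finitely many polytopes in $\R^d$ with vertices in $\Z^d$ whose interior contains the origin and no other point of $k\Z^d$.
\end{thm}

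The second is \cite[Corollary 1.10]{HMX}.

\begin{thm}[Hacon--M$^{\rm c}$Kernan--Xu]\label{t-HMX}
Fix $n$ and a DCC set $I\subset[0,1]$. The Fano indices of the log Fano pairs of dimension $n$ with coefficients in $I$ satisfy the ACC.
\end{thm}

\section{Paths on polytopes}

We start with a dichotomy. Its second half is a polyhedral form of a familiar idea: if some log discrepancy is small, one looks for a Mori fibre space with bounded fibres on which a divisor of small log discrepancy is horizontal (cf.\ the methods of \cite{Birkar}).

\begin{lem}\label{l-dichotomy}
Given $d\ge1$, $\ep$ and $\kappa$, there is $C$ such that every $(\ep,\kappa)$-polytope $(P,o)$ of dimension $d$ satisfies one of the following.
\begin{enumerate}
\item $P$ has at most $C$ vertices, and $\max_P g\le Cg(o)$ for every affine function $g$ which is nonnegative on $P$.
\item There is a nonconstant integral affine function $z$ with
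$$
\min_P z=0,\qquad z(o)<\ep/2,\qquad \max_P z\le C .
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in N_\R$ put $h(v)=\max_{x\in P}\langle o-x,v\rangle$. This function is nonnegative, convex and positively homogeneous. If $v_j$ is the linear part of the facet function $f_j$, then $h(v_j)=f_j(o)\le\kappa$. Fix an integer $k>2\kappa/\ep$.

\emph{Case 1: $h(v)\ge\ep/2$ for all nonzero $v\in N$.} The convex hull $S$ of the $v_j$ contains $0$ in its interior, and $h\le\kappa$ on $S$. So $S$ contains no nonzero point of $kN$. By Theorem \ref{t-LZ}, after a choice of basis of $N$ the set $\{v_j\}$ belongs to a finite list depending only on $d$ and $k$. In particular the number of vertices of $P$ is bounded.

Since $\ep/2\le f_j(o)\le\kappa$, there are $r,R>0$ depending only on $d,\ep,\kappa$ such that, in the dual basis, $P$ contains the ball of radius $r$ about $o$ and lies in the ball of radius $R$ about $o$. For $x\in P$ we then have $o-\frac rR(x-o)\in P$. Evaluating $g$ at this point gives $g(x)\le(1+\frac Rr)g(o)$. So (1) holds.

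\emph{Case 2: $h(w)<\ep/2$ for some nonzero $w\in N$.} Call a simplex $S\subset N_\R$ of positive dimension \emph{admissible} if
\begin{itemize}
\item its vertices are in $N$ and $0$ is in its relative interior,
\item $h\le\kappa$ on $S$, and
\item $h<\ep/2$ at some vertex of $S$.
\end{itemize}
Admissible simplices exist. Indeed, by Carath\'eodory's theorem $-w$ is a combination with positive coefficients of some linearly independent $v_j$, and these together with $w$ are the vertices of an admissible simplex. Choose an admissible $S$ with the fewest lattice points.

We claim that the relative interior of $S$ contains no point $kw'$ with $0\ne w'\in N$. Suppose it does. Then $w'$ is in the relative interior of $S$ and $h(w')\le\kappa/k<\ep/2$. The ray from $w'$ through $0$ leaves $S$ at a point in the relative interior of a proper face $S'$. The convex hull of $w'$ and $S'$ is an admissible simplex. It is contained in $S$ and misses a vertex of $S$, which contradicts the choice of $S$.

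Let $w_0,\dots,w_s$ be the vertices of $S$, with $h(w_0)<\ep/2$. Apply Theorem \ref{t-LZ} in the linear span of $S$. It shows that in the relation $-w_0=\sum_{i\ge1} a_iw_i$ the positive numbers $a_i$ belong to a finite set depending only on $d$ and $k$. Hence $h(-w_0)\le\kappa\sum a_i$ is bounded. The function
$$
z=\langle\,\cdot\,,w_0\rangle-\min_P\langle\,\cdot\,,w_0\rangle
$$
satisfies $z(o)=h(w_0)$ and $\max_Pz=h(w_0)+h(-w_0)$. So (2) holds.
\end{proof}

\begin{lem}\label{l-edge}
Let $(P,o)$ be an $(\ep,\kappa)$-polytope of dimension $d$. Let $z$ be an integral affine function with $\min_Pz=0$ and $z(o)<\ep/2$, and let $p$ be a vertex with $z(p)>0$. Then $z(p)\ge\ep$, and there is a vertex $q$ adjacent to $p$ such that $z(q)\le z(p)-\ep$ and
$$
g(q)\le 2d\,g(o)+\frac{2d^2\kappa}{\ep}\,g(p)
$$
for every affine function $g$ which is nonnegative on $P$.
\end{lem}

\begin{proof}
As $z$ is not minimal at $p$, it strictly decreases along some edge starting at $p$. So $z(p)\ge\ep$.

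The point $o$ lies in the tangent cone of $P$ at $p$. By Carath\'eodory's theorem there are vertices $q_1,\dots,q_s$ adjacent to $p$, with $s\le d$, and numbers $a_i>0$ such that
\begin{equation}\label{e-cone}
o-p=\sum_{i=1}^s a_i(q_i-p).
\end{equation}
For each $i$ choose a facet function $f$ with $f(p)=0<f(q_i)$. Then $f(q_i)\ge\ep$, and \eqref{e-cone} gives $\kappa\ge f(o)\ge a_if(q_i)$. Thus $a_i\le\kappa/\ep$ for all $i$.

Applying $z$ to \eqref{e-cone} and using $z(o)\le z(p)/2$, we get
$$
\sum_{i=1}^s a_i\big(z(p)-z(q_i)\big)=z(p)-z(o)\ge z(p)/2 .
$$
So one summand, say the first, is at least $z(p)/(2d)$. Put $q=q_1$. Then $z(q)<z(p)$, hence $z(q)\le z(p)-\ep$. Since $z(q)\ge0$, we also get $a_1\ge 1/(2d)$. Finally, for $g$ as in the statement,
$$
g(o)=g(p)+\sum_{i=1}^s a_i\big(g(q_i)-g(p)\big)\ge \frac{g(q)}{2d}-\frac{d\kappa}{\ep}\,g(p). \qedhere
$$
\end{proof}

\begin{prop}\label{p-path}
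Given $d,\ep,\kappa$ there is an integer $C\ge1$ with the following property. Every $(\ep,\kappa)$-polytope $(P,o)$ of dimension at most $d$ has a vertex $p_0$ such that any vertex $p$ is joined to $p_0$ by an edge path
$$
p=q_0,\ q_1,\ \dots,\ q_k=p_0,\qquad k\le C,
$$
with
\begin{equation}\label{e-step}
g(q_{i+1})\le C\big(g(q_i)+g(o)\big)
\end{equation}
for all $0\le i<k$ and all affine functions $g$ which are nonnegative on $P$.
\end{prop}

\begin{proof}
We use induction on $d$, for all $\kappa$ at once. The case $d=0$ is trivial. If $(P,o)$ satisfies Lemma \ref{l-dichotomy} (1), any vertex $p_0$ and any path without repeated vertices will do.

So let $z$ be as in Lemma \ref{l-dichotomy} (2), and let $F$ be the proper face $P\cap\{z=0\}$. Start at any vertex and apply Lemma \ref{l-edge} repeatedly. We reach a vertex of $F$ after at most $\max_Pz/\ep$ steps, and each step satisfies \eqref{e-step} with a bounded constant.

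Next write $o$ as a convex combination of the vertices of $P$. The vertices outside $F$ have $z\ge\ep$, while $z(o)<\ep/2$, so their total weight is less than $1/2$. Keep only the vertices in $F$ and rescale their weights to have sum $1$. This gives a point $o'\in F$ with
$$
g(o')\le 2g(o)
$$
for every affine function $g$ which is nonnegative on $P$.

Each facet function of $F$ is the restriction of a facet function of $P$ divided by a positive integer. Hence $(F,o')$ is an $(\ep,2\kappa)$-polytope. Let $p_0$ be the vertex of $F$ given by induction. It does not depend on $p$. We complete each of the paths above by a path in $F$ ending at $p_0$. Since $g(o')\le2g(o)$, the new steps also satisfy \eqref{e-step} with a bounded constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-chain}]
We may assume $\ep\le1$. Apply Proposition \ref{p-path} to the polytope of Lemma \ref{l-origin}, and join the two given vertices to $p_0$. For an edge $q_iq_{i+1}$ of either path, choose a facet function $f$ with $f(q_i)=0<f(q_{i+1})$. The length of the edge is at most $f(q_{i+1})$, which is at most $C$ by \eqref{e-step}.
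\end{proof}

\section{Cartier divisors and the ACC}

The vectors $v_j$ can be arbitrarily large, and so can the coefficients of the usual linear equations for $\R$-Cartier divisors. We show that bounded equations suffice once divisors are normalised to avoid the fixed point corresponding to $p_0$.

For $t\in\R^J$ put $\|t\|=\max|t_j|$. The \emph{size} of a linear form on $\R^J$ is the sum of the absolute values of its coefficients.

\begin{prop}\label{p-equations}
Given $n\ge1$ and $0<\ep\le 1$ there are positive integers $a,b$ with the following property. Let $(X,B)$ be a log Fano pair with $X$ toric of dimension $n$ and $l(X,B)\ge\ep$, and put $L=-(K_X+B)$. Let $(P,o)$ and $p_0$ be given by Lemma \ref{l-origin} and Proposition \ref{p-path}. Put
\begin{align*}
U&=\{t\in\R^J\mid t_j=0 \mbox{ for all } j\in J(p_0)\},\\
W&=\{t\in U\mid D_t \mbox{ is $\R$-Cartier}\}.
\end{align*}
Then
\begin{enumerate}
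\item $W$ is cut out in $U$ by linear forms with integer coefficients and size at most $b$;
\item if $t\in W\cap (a\Z)^J$, then $D_t$ is Cartier;
\item $|D_t\cdot\Gamma|\le b\,\|t\|\,(L\cdot\Gamma)$ for all $t\in W$ and all curves $\Gamma\subset X$.
\end{enumerate}
\end{prop}

\begin{proof}
All constants below depend only on $n$ and $\ep$. We use the notation of Remark \ref{r-toric}.

\emph{Step 1.} Fix a vertex $p$ and its path $p=q_0,\dots,q_k=p_0$, where $k\le C$. Let $u_i$ be the primitive vector pointing from $q_{i+1}$ to $q_i$. Iterating \eqref{e-step} and using $f_j(o)\le1$, we find $C_1$ such that
$$
f_j(q_{i'})\le C_1\big(f_j(q_i)+1\big)
$$
for all $j\in J$ and $0\le i\le i'\le k$. The edges have length at least $\ep$, so there is an integer $C_2$ with
\begin{equation}\label{e-slope}
|\langle u_{i'},v_j\rangle|\le C_2\big(f_j(q_i)+1\big)
\end{equation}
for all $j\in J$ and $0\le i\le i'<k$.

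\emph{Step 2.} For each $i<k$ choose $j_i\in J(q_i)\setminus J(q_{i+1})$ and put $d_i=-\langle u_i,v_{j_i}\rangle$. This is a positive integer. Define linear forms $\lambda_{k-1},\dots,\lambda_0$ on $\R^J$, in this order, by
\begin{equation}\label{e-recursion}
d_i\lambda_i(t)=t_{j_i}+\sum_{i'>i}\langle u_{i'},v_{j_i}\rangle\lambda_{i'}(t).
\end{equation}
Since $f_{j_i}(q_i)=0$, \eqref{e-slope} shows that all the integer coefficients in \eqref{e-recursion} have absolute value at most $C_2$. As $k\le C$, the forms $\lambda_i$ have bounded size. Moreover the forms $a\lambda_i$ have integer coefficients, where $a=(C_2!)^C$.

Put
$$
\pi_p(t)=\sum_{i=0}^{k-1}\lambda_i(t)u_i,
\qquad
\mu_{p,j}(t)=\langle\pi_p(t),v_j\rangle+t_j\quad(j\in J).
$$
Then $a\mu_{p,j}$ has integer coefficients. By \eqref{e-slope} with $i=0$ there is $C_3$ such that
\begin{equation}\label{e-size}
\mu_{p,j}\ \mbox{ has size at most }\ C_3\big(f_j(p)+1\big).
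\end{equation}

\emph{Step 3.} We show that $m_p(t)=\pi_p(t)$ for $t\in W$. We have $m_{p_0}(t)=0$ since $t\in U$. By \eqref{e-degree}, there are real numbers $x_i$ with $m_{q_i}(t)=\sum_{i'\ge i}x_{i'}u_{i'}$. The equations $\langle m_{q_i}(t),v_{j_i}\rangle+t_{j_i}=0$ say that the $x_i$ satisfy the recursion \eqref{e-recursion}. Hence $x_i=\lambda_i(t)$, as required.

It follows that $\mu_{p,j}$ vanishes on $W$ whenever $j\in J(p)$. Conversely, if $t\in U$ and $\mu_{p,j}(t)=0$ for all $p$ and all $j\in J(p)$, then the vectors $\pi_p(t)$ show that $D_t$ is $\R$-Cartier. For $j\in J(p)$, the form $a\mu_{p,j}$ has size at most $aC_3$ by \eqref{e-size}. This proves (1).

If $t\in W\cap(a\Z)^J$, then all the $\lambda_i(t)$ are integers. So $m_p(t)\in M$ for every $p$, which proves (2).

\emph{Step 4.} It is enough to prove (3) when $\Gamma$ is the invariant curve of an edge, with ends $p,q$ say. Choose $j\in J(q)\setminus J(p)$, and let $u$ be the primitive vector pointing from $q$ to $p$. Pairing \eqref{e-degree} with $v_j$ gives
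$$
(D_t\cdot\Gamma)\langle u,v_j\rangle=\mu_{p,j}(t),
\qquad
(L\cdot\Gamma)\langle u,v_j\rangle=f_j(p)\ge\ep .
$$
So \eqref{e-size} gives
$$
\frac{|D_t\cdot\Gamma|}{L\cdot\Gamma}=\frac{|\mu_{p,j}(t)|}{f_j(p)}\le C_3\Big(1+\frac1\ep\Big)\|t\|. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cartier}]
Let $a,b,U,W$ be as in Proposition \ref{p-equations}, and put $\sigma=\sigma(X)$.

\emph{Step 1.} Every class in $\Pic(X)\otimes\R$ is represented by $D_t$ for exactly one $t\in W$. So $\dim W=\rank\Pic(X)$, and there is $s\in W$ with $D_s\sim_\R L$. On the other hand,
$$
\dim U=|J|-|J(p_0)|\le |J|-n=\rank\Cl(X).
$$
Hence $W$ is cut out in $U$ by a set $\Phi$ of at most $\sigma$ of the forms in Proposition \ref{p-equations} (1). We regard them as forms in the variables $t_j$ with $j\notin J(p_0)$. Let $J_1$ be the set of indices of the variables which occur in them. Then $|J_1|\le b\sigma$.

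\emph{Step 2.} Fix an integer $R>b/\delta$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le m_1\le R^{b\sigma}$ and integers $t_j'$, $j\in J_1$, such that
$$
|m_1s_j-t_j'|\le 1/R .
$$
If $J_1$ is empty we take $m_1=1$. For $\phi\in\Phi$ we have $\phi(s)=0$, hence $|\phi(t')|\le b/R<1$. As $\phi(t')$ is an integer, it is zero.

\emph{Step 3.} Put $m=aRm_1$ and define $t\in(a\Z)^J$ by
$$
t_j=aRt_j'\ \mbox{ for } j\in J_1,\qquad t_j=a\lfloor Rm_1s_j\rfloor\ \mbox{ for } j\notin J_1 .
$$
Then $t\in U$, and $t\in W$ by Step 2. Moreover $\|t-ms\|\le a$. By Proposition \ref{p-equations} (2), $H=D_t$ is Cartier. By Proposition \ref{p-equations} (3) applied to $t-ms\in W$,
$$
|H\cdot\Gamma-mL\cdot\Gamma|\le ab\,(L\cdot\Gamma)\le\delta\, m\,(L\cdot\Gamma)
$$
for every curve $\Gamma$. In particular $H-(1-\delta)mL$ is nef, so $H$ is ample. Finally $m\le aR^{1+b\sigma}$, so we can take $c=aR^b$.
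\end{proof}

\begin{proof}[Proof of Corollary \ref{c-index}]
We may assume $\ep<1$. The group $\Pic(X)$ is free of rank one. Let $H_0$ be its ample generator, so that $L=-(K_X+B)\sim_\R rH_0$ with $r=r(X,B)$. Take $H$ and $m$ from Theorem \ref{t-cartier} with $\delta=1/2$. For any curve $\Gamma$,
$$
H_0\cdot\Gamma\le H\cdot\Gamma\le 2m\,(L\cdot\Gamma)=2mr\,(H_0\cdot\Gamma).
$$
Hence $r\ge 1/(2m)$, and the claim follows after replacing $c$ by $2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-acc}]
Suppose that $(X_i,B_i)$ are pairs as in the theorem whose lengths $l_i$ are strictly increasing. Then $l_i\ge l_1>0$. By Corollary \ref{c-chain} the $l_i$ are bounded from above. By Corollary \ref{c-index} the Fano indices $r_i=r(X_i,B_i)$ are bounded from below by a positive number.

Let $H_i$ be the ample generator of $\Pic(X_i)$, and let $k_i$ be the least value of $H_i\cdot\Gamma$ over the curves $\Gamma\subset X_i$. Then $l_i=r_ik_i$, so the positive integers $k_i$ are bounded. After passing to a subsequence they are constant. The $r_i$ are then strictly increasing, which contradicts Theorem \ref{t-HMX}.
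\end{proof}

\begin{rem}\label{r-examples}
The following examples, all with $B=0$, show the role of the hypotheses.

(1) The varieties in Theorem \ref{t-acc} are unbounded even when the length is at least $1$. For an integer $k\ge1$ consider the facet functions
$$
1+x,\quad 1-x+kz,\quad 1+y,\quad 1-y+kz,\quad 1-z .
$$
They define the anticanonical polytope of a Fano threefold of Picard number one with $\sigma(X)=1$. Its length is $1+2/k$. The Cartier index and the volume of $-K_X$ tend to infinity with $k$.

(2) Theorem \ref{t-acc} fails for Picard number two. In (1), replace $1-y+kz$ by $1-y+hz$, where $h$ is an integer with $0<h<k$. We get a $\Q$-factorial Fano threefold of Picard number two whose invariant curves have degrees
$$
2-2h/k,\quad 1+2/k,\quad k+2,\quad h+2 .
$$
So every rational number in $(0,1)$ occurs as a length. Theorem \ref{t-cartier} still applies to those of length at least $\ep$, but $H$ cannot in general be taken proportional to $L$.

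(3) Theorem \ref{t-cartier} needs the lower bound for the length. On $\mathbb P(1,k,k+1)$ the length is $2/k$, and the ample generator of the Picard group is $\frac k2(-K_X)$.

(4) It also needs $L$ to be anti-log canonical. On $\mathbb P(2k-1,2k,2k+1)$ the ample divisor $L=\mathcal O(2k(2k+1))$ has degree at least $1$ on every curve, while the Picard group is generated by $(2k-1)L$.
\end{rem}

\end{document}
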